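\documentclass[reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Positive words and traces of $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is an open problem whether an element of a free group is determined up to conjugacy by its traces in the representations of that group in $\SL_3(\CC)$. We prove that this is so for every positive word whose values on $2\times 2$ matrices are not scalar along a hypersurface, and for the powers and automorphic images of such words. A sufficient condition is that certain multiplicities, read from the lattice path of the word, have no common divisor. The size $3$ cannot be lowered. The problem for arbitrary words remains open.
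\end{abstract}

\section{Introduction}

Two elements $u,v$ of a free group $F$ are \emph{$\SL_n$-equivalent} if $\tr\rho(u)=\tr\rho(v)$ for all homomorphisms $\rho:F\to\SL_n(\CC)$. Conjugate elements are $\SL_n$-equivalent for all $n$. Horowitz \cite{Ho} showed that the converse fails for $n=2$, and Randol \cite{Ra} deduced that the length spectrum of a closed hyperbolic surface has unbounded multiplicities. The converse fails already for \emph{positive} words, that is, for products of the generators without their inverses. For example, $x^2y^2xy$ and $x^2yxy^2$ are $\SL_2$-equivalent and are not conjugate.

It is unknown whether there are non-conjugate $\SL_3$-equivalent elements. Lawton, Louder and McReynolds \cite{LLM} studied this question and conjectured that such pairs exist for every $n$; see also \cite[Problem 10.9]{Kap}. Positive words are the natural first case. They were examined by computer in the project reported in \cite{BLR}, where some restrictions on equivalent pairs were also obtained.

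We address here the question for positive words. Call an element $u\in F$ \emph{rigid} if all elements of $F$ that are $\SL_3$-equivalent to $u$ are conjugate to $u$. A positive word $u$ can be evaluated on tuples of invertible $2\times2$ matrices, and we consider the set of tuples on which its value is a scalar matrix. We say that $u$ is \emph{nondegenerate} if this set contains no hypersurface passing through certain diagonal tuples. Our main result, Theorem~\ref{main}, says that nondegenerate positive words and their powers are rigid. We also give two criteria of nondegeneracy. The first is algebraic: the discriminant of the $2\times 2$ value of $u$ has no repeated factor. The second is combinatorial: the edge multiplicities of the lattice path of $u$, folded onto a cylinder, have greatest common divisor $1$.

The proof treats a positive word as a periodic potential, in the spirit of Floquet theory. Two of the three dimensions carry a matrix difference operator, and the third one is used to measure its resolvent. A first measurement gives the Fourier coefficients of the word up to phases. The phases are then compared near a double eigenvalue of the operator. This step uses a holomorphic version of Kalman's uniqueness theorem for minimal realizations \cite{Kal}. It produces relations between four phases at a time, although only three dimensions are available. Relations between three phases would not be enough, because a cyclic word is not determined by its triple correlation; see Gr\"unbaum and Moore \cite{GM} and Keleti and Kolountzakis \cite{KK}. Correlations of order six always suffice \cite{GM,Pe}, and the sufficiency of order four is a question going back to these papers. We prove the form of it that we need in an appendix.

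Our theorem falls short of a solution of the general problem in two respects. It says nothing about the elements of $F$ which no automorphism carries to a positive word. Also, there are degenerate positive words that are not proper powers, and we do not know whether all of them are rigid.

The paper has six sections and one appendix. In Section~\ref{prelim} we introduce the Fourier coefficients and the transfer operators of a positive word. Nondegeneracy is defined and discussed in Section~\ref{nondeg}. In Section~\ref{resolvent} we extract resolvent invariants from the traces, and in Section~\ref{phases} we use them to compare phases. The main theorem is stated and proved in Section~\ref{rigidity}. Appendix~\ref{app} is devoted to the reconstruction of a cyclic word from relations between its phases.

We work over $\CC$ and fix a free group $F$ with basis $x_1,\dots,x_r$, where $r\geq2$. We write $\GL_n$ for $\GL_n(\CC)$ and $\Mat_n$ for the algebra of complex $n\times n$ matrices. A \emph{hypersurface} in $\GL_2^r$ is an irreducible closed algebraic subset of codimension one.

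\section{Preliminaries}\label{prelim}

We reduce the problem to a question on characteristic polynomials, and we set up the notation for positive words.

\subsection{Positive words}

A \emph{positive word of length $L\geq 1$} is an element
$$
u=x_{i(0)}\,x_{i(1)}\cdots x_{i(L-1)}\in F,
$$
where $i=i_u$ is a map from $\ZZ/L$ to $\{1,\dots,r\}$. For a tuple $X=(X_1,\dots,X_r)$ in $\Mat_n^r$, we let $u(X)\in\Mat_n$ be the result of the substitution $x_k\mapsto X_k$. Positive words $u,v$ of the same length are \emph{isospectral} if $u(X)$ and $v(X)$ have the same characteristic polynomial for all $X\in\Mat_3^r$.

We shall use the following result of Kapovich, Levitt, Schupp and Shpilrain \cite[Theorem B]{KLSS}: $\SL_2$-equivalent elements of $F$ have the same translation length in every free discrete isometric action of $F$ on an $\mathbb{R}$-tree. In particular, they have the same cyclically reduced length with respect to $x_1,\dots,x_r$.

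\begin{lemma}\label{reduction}
An element of $F$ that is $\SL_3$-equivalent to a positive word $u$ is conjugate to a positive word isospectral to $u$.
\end{lemma}

\begin{proof}
Let $v$ be such an element; we may assume that it is cyclically reduced. Consider the representation carrying $x_k$ to $\diag(t,t,t^{-2})$ and the other generators to $1$. The trace of an element with exponent sum $e$ in $x_k$ is $2t^e+t^{-2e}$. So $u$ and $v$ have the same exponent sums. Since $\SL_2\subset\SL_3$, they are also $\SL_2$-equivalent, and so they have the same length $L$. A word of length $L$ with total exponent sum $L$ is positive. Hence $v$ is positive and contains each letter as many times as $u$ does.

Rescaling the matrices, we obtain $\tr u(X)=\tr v(X)$ for all $X\in\GL_3^r$, and by continuity for all $X\in \Mat_3^r$. The same equality for the tuple $(\Lambda^2X_1,\dots,\Lambda^2X_r)\in\Mat_3^r$ gives $\tr\Lambda^2u(X)=\tr\Lambda^2v(X)$. Finally, $\det u(X)=\det v(X)$.
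\end{proof}

\subsection{Fourier coefficients}\label{fourier}

Set $\omega=\exp(2\pi \sqrt{-1}/L)$. For $s\in\ZZ/L$, let $e_s:\ZZ/L\to\CC$ be the function $j\mapsto\omega^{sj}$. Any function $W:\ZZ/L\to\CC$ expands as $\sum_s\widehat W(s)\,e_s$, where
$$
\widehat W(s)=\frac1L\sum_{j\in\ZZ/L}\omega^{-sj}\,W(j).
$$
For a positive word $u$ of length $L$, let $u_k:\ZZ/L\to\{0,1\}$ be the indicator function of the set $\{j \mid i_u(j)=k\}$. Put
$$
\widehat u(s)=\big(\widehat u_1(s),\dots,\widehat u_r(s)\big)\in\CC^r,
\qquad S(u)=\{s\in\ZZ/L \mid \widehat u(s)\neq0\}.
$$
The vector $\widehat u(-s)$ is the complex conjugate of $\widehat u(s)$. More generally, if $a$ is prime to $L$, then $\widehat u(as)$ is the image of $\widehat u(s)$ under the automorphism $\omega\mapsto\omega^a$ of $\QQ(\omega)$. Therefore $S(u)$ contains, together with any $s$, all the elements of $\ZZ/L$ having the same order as $s$. For a divisor $d$ of $L$, the word $u$ is the $d$-th power of a positive word if and only if $S(u)\subset d\ZZ/L\ZZ$.

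\subsection{Transfer operators}

Let $V_n$ be the vector space of all maps $\ZZ/L\to\CC^n$. The \emph{transfer operator} of $u$ at $X\in\Mat_n^r$ is the endomorphism $T_u(X)$ of $V_n$ defined by
$$
\big(T_u(X)\psi\big)(j)=X_{i_u(j)}\,\psi(j+1).
$$

\begin{lemma}\label{transfer}
We have $\det\big(z-T_u(X)\big)=\det\big(z^L-u(X)\big)$ for all $z\in\CC$. If $z\neq0$, then the map $\psi\mapsto\psi(0)$ embeds $\Ker\big(z-T_u(X)\big)$ in $\Ker\big(z^L-u(X)\big)$.
\end{lemma}

\begin{proof}
Set $T=T_u(X)$. The trace of $T^m$ is zero unless $L$ divides $m$, and $\tr T^{mL}=L\tr u(X)^m$. Expanding the logarithms, we get $\det(1-tT)=\det(1-t^Lu(X))$, whence the first claim. If $T\psi=z\psi$, then $z\psi(j)=X_{i_u(j)}\psi(j+1)$ for all $j$. So $u(X)\psi(0)=z^L\psi(0)$, and for $z\ne0$ the vector $\psi(0)=\psi(L)$ determines successively $\psi(L-1),\dots,\psi(1)$.
\end{proof}

\section{Nondegenerate words}\label{nondeg}

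We define the class of words to which our theorem applies, and we give criteria for membership in this class.

\subsection{The scalar locus}

The \emph{scalar locus} of an element $u\in F$ is the algebraic set
$$
Z(u)=\{Y\in\GL_2^r \mid u(Y)\text{ is a scalar matrix}\}.
$$
It is invariant under multiplication of each $Y_k$ by a non-zero scalar. A tuple in $\GL_2^r$ is \emph{resonant} if it has the form $(D,\dots,D)$, where $D=\diag(d_1,d_2)$ and $d_1/d_2\neq1$ is a root of unity of prime power order.

A positive word $u$ is \emph{degenerate} if $Z(u)$ contains a hypersurface passing through a resonant tuple, and \emph{nondegenerate} otherwise. Thus $u$ is degenerate precisely when $Z(u)$ has local dimension at least $4r-1$ at some resonant tuple. In particular, $u$ is nondegenerate whenever $Z(u)$ has codimension at least two.

\begin{lemma}\label{powers}
A nondegenerate word is not a proper power.
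\end{lemma}

\begin{proof}
Let $u=w^p$, where $p$ is a prime and $w$ is a positive word of length $\ell$. Let $p^a$ be the largest power of $p$ dividing $\ell$. Choose a root of unity $\zeta$ of order $p^{a+1}$ and set $D=\diag(\zeta,1)$. The matrix $w(D,\dots,D)$ has the distinct eigenvalues $\zeta^\ell$ and $1$. Near $(D,\dots,D)$, the ratio of the eigenvalues of $w(Y)$ is a holomorphic function of $Y$. On the set where this function equals $\zeta^\ell$, the matrix $w(Y)^p$ is scalar. So $u$ is degenerate.
\end{proof}

\begin{lemma}\label{discriminant}
Let $u$ be a positive word. If the regular function $(\tr u(Y))^2-4\det u(Y)$ on $\GL_2^r$ has no repeated irreducible factor, then $u$ is nondegenerate.
\end{lemma}

\begin{proof}
In terms of the entries $u_{ab}$ of $u(Y)$, this function is $(u_{11}-u_{22})^2+4u_{12}u_{21}$. The coordinate ring of $\GL_2^r$ is factorial. If $Z(u)$ contains the hypersurface defined by an irreducible element $h$, then $h$ divides $u_{11}-u_{22}$, $u_{12}$ and $u_{21}$. So $h^2$ divides the function.
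\end{proof}

\subsection{Edge multiplicities}

Let $u$ be a positive word of length $L$. For $0\leq j\leq L$, let $c(j)\in\ZZ^r$ be the vector counting the letters in the prefix of $u$ of length $j$. The points $c(j)$ form a path in the lattice $\ZZ^r$. Let $c_0$ be the primitive vector of which $c(L)$ is a positive multiple. We fold the path by projecting it to $\ZZ^r/\ZZ c_0$. Its $j$-th \emph{edge} is the pair
$$
E_j=\big(c(j)\bmod \ZZ c_0,\ i_u(j)\big),\qquad 0\leq j<L.
$$
The \emph{multiplicity} of an edge $E$ is the number of indices $j$ such that $E_j=E$.

\begin{lemma}\label{multiplicities}
If the multiplicities of the edges of a positive word $u$ have greatest common divisor $1$, then $u$ is nondegenerate.
\end{lemma}

\begin{proof}
Suppose that $Z(u)$ contains a hypersurface passing through a resonant tuple $Y^0$. After rescaling, $Y^0=(D,\dots,D)$ with $D=\diag(\zeta,1)$, where the order of $\zeta\neq1$ is a power of a prime $p$. Since $D^L$ is scalar, $\zeta^L=1$.

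Consider the $2r$-dimensional manifold $N\ni Y^0$ formed by the tuples
$$
Y_k=\begin{pmatrix}\theta_k&b_k\\0&1\end{pmatrix},\qquad k=1,\dots,r,
$$
with $\theta_k\ne 0$. For $c\in\ZZ^r$, write $\theta^c$ for the corresponding monomial in $\theta_1,\dots,\theta_r$. On $N$ we have
\begin{equation}\label{fox}
u(Y)=\begin{pmatrix}\theta^{c(L)}&\sum_{j=0}^{L-1}\theta^{c(j)}\,b_{i_u(j)}\\0&1\end{pmatrix};
\end{equation}
the coefficients of $b_1,\dots,b_r$ are the abelianized Fox derivatives of $u$, see \cite{Fo}. The set $Z(u)\cap N$ has dimension at least $2r-1$ at $Y^0$. It lies in the set $\{\theta^{c(L)}=1\}$, which is a manifold of dimension $2r-1$. Hence these two sets coincide near $Y^0$.

Put $\theta_k=\zeta\tau_k$, where $\tau$ belongs to the connected torus $\{\tau\in(\CC^*)^r \mid \tau^{c_0}=1\}$. By \eqref{fox}, for each $k$ and all $\tau$ close to $1$ in this torus,
$$
\sum_{j:\ i_u(j)=k}\zeta^j\,\tau^{c(j)}=0 .
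$$
The character group of the torus is $\ZZ^r/\ZZ c_0$, and distinct characters are linearly independent on any non-empty open set. Therefore $\sum_{j:\,E_j=E}\zeta^j=0$ for every edge $E$. Applying the ring homomorphism $\ZZ[\zeta]\to\ZZ/p$ that carries $\zeta$ to $1$, we see that $p$ divides all the multiplicities.
\end{proof}

\subsection{Examples}\label{examples}

We denote the first generators of $F$ by $x,y,z$.

1. The number of occurrences of each letter in $u$ is a sum of multiplicities. So Lemma~\ref{multiplicities} applies if these numbers have greatest common divisor $1$. It also applies, whatever these numbers are, if some edge has multiplicity one. For instance, let $r=2$ and let $u$ contain $m\geq1$ letters $x$ and $n\geq1$ letters $y$. Define a height on the prefixes of $u$ by counting $n$ for each $x$ and $-m$ for each $y$. If the maximum or the minimum of the height is attained by only one prefix of length less than $L$, then $u$ is nondegenerate.

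2. The condition of Lemma~\ref{multiplicities} is not necessary. Let $r=3$ and $u=(xyz)^2(xzy)^2$. The multiplicities are $4,2,2,2,2$. We claim that $Z(u)$ has codimension at least two in $\GL_2^3$. Consider the map $(X,Y,Z)\mapsto(P,Q)=(XYZ,XZY)$, which takes values in the set $\{\det P=\det Q\}$. Its fibre over $(P,Q)$ is identified with the set of pairs $(Y,Z)$ such that $Y^{-1}ZY=ZP^{-1}Q$. If $P\neq Q$, then $Z$ is non-scalar and satisfies the non-trivial equation $\tr (ZP^{-1}Q)=\tr Z$, so that the fibre has dimension at most $3+2=5$. If $P=Q$, then the fibre has dimension $6$. Next, the pairs $(P,Q)$ with scalar $P^2Q^2$ form a set of dimension $6$: either $P^2$ and $Q^2$ are both scalar, or $P$ determines $Q$ up to a scalar factor and finitely many choices. This set is invariant under rescaling of $Q$, so it meets $\{\det P=\det Q\}$ in dimension at most $5$. Hence $\dim Z(u)\leq\max(5+5,\,4+6)=10$.

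3. The word $(xy)^2(yx)^2$ is degenerate and is not a proper power. Indeed, its scalar locus contains the set $\{\tr(Y_1Y_2)=0\}$, which passes through the resonant tuple with $D=\diag(\sqrt{-1},1)$.

\section{Resolvent invariants}\label{resolvent}

In this section, $u$ and $v$ are isospectral positive words of length $L$. We show that certain coefficients of the resolvents of their $2$-dimensional transfer operators are equal.

\subsection{The matrices $G_m$}

For $m\in\ZZ/L$, define linear maps $\alpha^u_m:(\CC^2)^r\to V_2$ and $\beta^u_m:V_2\to(\CC^2)^r$ by
$$
(\alpha^u_mb)(j)=\omega^{mj}\,b_{i_u(j)},\qquad
(\beta^u_m\psi)_k=\frac1L\sum_{j:\ i_u(j)=k}\omega^{-mj}\,\psi(j+1).
$$
In terms of the Fourier coefficients, for $b\in(\CC^2)^r$, $\xi\in\CC^2$ and $n\in \ZZ/L$,
\begin{equation}\label{alphabeta}
\alpha^u_mb=\sum_{n\in\ZZ/L}\Big(\sum_k\widehat u_k(n-m)\,b_k\Big)e_n,\qquad
\big(\beta^u_m(\xi e_n)\big)_k=\omega^n\,\widehat u_k(m-n)\,\xi .
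\end{equation}
For $Y\in\Mat_2^r$ and $z$ outside the spectrum of $T_u(Y)$, set
$$
G^u_m(z,Y)=\beta^u_m\,\big(z-T_u(Y)\big)^{-1}\alpha^u_m .
$$
This is an endomorphism of $(\CC^2)^r$.

\begin{lemma}\label{G}
For every $Y\in\Mat_2^r$, the operators $T_u(Y)$ and $T_v(Y)$ have the same characteristic polynomial, and $G^u_m(z,Y)=G^v_m(z,Y)$ for all $m\in\ZZ/L$.
\end{lemma}

\begin{proof}
Choose column vectors $b_1,\dots,b_r$ and row vectors $c_1,\dots,c_r$ of size $2$, and scalars $\varepsilon,t$. Define $X\in\Mat_3^r$ by
$$
X_k=\begin{pmatrix}Y_k&\varepsilon b_k\\ \varepsilon c_k&t\end{pmatrix}.
$$
With respect to the splitting $V_3=V_2\oplus V_1$,
$$
T_u(X)=\begin{pmatrix}T_u(Y)&\varepsilon B\\ \varepsilon C&tR\end{pmatrix},
$$
where
$$
(B\varphi)(j)=b_{i_u(j)}\varphi(j+1),\quad (C\psi)(j)=c_{i_u(j)}\psi(j+1),\quad (R\varphi)(j)=\varphi(j+1).
$$
By Lemma~\ref{transfer}, $\det(z-T_u(X))=\det(z-T_v(X))$. Taking $\varepsilon=0$, we obtain the first claim.

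Let $z\neq0$ lie outside the spectra of $T_u(Y)$ and $tR$. Schur's formula for the determinant of a block matrix gives
$$
\frac{\det(z-T_u(X))}{\det(z-T_u(Y))\det(z-tR)}
=1-\varepsilon^2\tr\Big((z-tR)^{-1}C\,(z-T_u(Y))^{-1}B\Big)+O(\varepsilon^4).
$$
We compute the trace in the basis $(e_m)_m$ of $V_1$. We have $Re_m=\omega^me_m$ and $Be_m=\omega^m\alpha^u_mb$. The coefficient of $e_m$ in $C\psi$ is $\sum_kc_k(\beta^u_m\psi)_k$. So the trace is equal to
$$
\sum_{m\in\ZZ/L}\frac{\omega^m}{z-t\omega^m}\sum_kc_k\big(G^u_m(z,Y)\,b\big)_k .
$$
This expression does not change when $u$ is replaced by $v$. The $L$ functions $t\mapsto(z-t\omega^m)^{-1}$ have distinct poles and so are linearly independent. Since $b$ and $c$ are arbitrary, the second claim follows for $z\neq0$, and by continuity for all $z$ outside the spectrum.
\end{proof}

\subsection{The phase function}

\begin{lemma}\label{phase}
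We have $S(u)=S(v)$. Denoting this set by $S$, there is a unique function $f:S\to\CC$ such that $\widehat v(s)=f(s)\,\widehat u(s)$ for all $s\in S$. Moreover, $|f(s)|=1$ and $f(-s)=f(s)^{-1}$.
\end{lemma}

\begin{proof}
Let $Y=(1,\dots,1)$. Then $T_u(Y)(\xi e_n)=\omega^n\xi e_n$, and by \eqref{alphabeta},
$$
\big(G^u_0(z,Y)\,b\big)_l=\sum_{n\in\ZZ/L}\frac{\omega^n}{z-\omega^n}\ \widehat u_l(-n)\sum_k\widehat u_k(n)\,b_k .
$$
Comparing the residues for $u$ and $v$, we deduce from Lemma~\ref{G} that
$$
\overline{\widehat u_l(n)}\ \widehat u_k(n)=\overline{\widehat v_l(n)}\ \widehat v_k(n)
$$
for all $k,l,n$. Hence the vectors $\widehat u(n)$ and $\widehat v(n)$ either both vanish or differ by a factor of modulus $1$. The last equality of the lemma follows by complex conjugation.
\end{proof}

We call $f$ the \emph{phase function} of the pair $(u,v)$. The word $v$ is a cyclic permutation of $u$ if and only if $f$ is the restriction of a character of $\ZZ/L$.

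\section{Comparison of phases}\label{phases}

We derive relations between the values of the phase function from the behaviour of the matrices $G_m$ near a double eigenvalue of the transfer operator.

\subsection{Realizations}

Let $\OO$ be the ring of germs of holomorphic functions on $\GL_2^r$ at a point $Y^0$. The next lemma is Kalman's argument \cite{Kal}, carried out over $\OO$.

\begin{lemma}\label{kalman}
Let $A,A'$ be $2\times N$ matrices, $P,P'$ be $2\times2$ matrices, and $\Gamma,\Gamma'$ be $N\times2$ matrices over $\OO$ such that
$$
\Gamma A=\Gamma'A'\qquad\text{and}\qquad\Gamma PA=\Gamma'P'A'.
$$
If $A(Y^0)$ and $\Gamma'(Y^0)$ have rank $2$, then there is a $2\times 2$ matrix $K$ over $\OO$ such that $A'=KA$ and $P'K=KP$.
\end{lemma}

\begin{proof}
By the assumption on the ranks, $\Gamma'$ has a left inverse $\Lambda$ and $A$ has a right inverse over $\OO$. Set $K=\Lambda\Gamma$. Multiplying the two given equalities by $\Lambda$ on the left, we get $KA=A'$ and $KPA=P'A'=P'KA$. It remains to cancel $A$ on the right.
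\end{proof}

\subsection{Four-term relations}

\begin{propo}\label{four}
Let $u,v$ be isospectral positive words of length $L$ with phase function $f:S\to\CC$. Assume that $u$ is nondegenerate. If $s_1,s_2,s_1',s_2'\in S$ and the element
$$
s_1-s_2=s_1'-s_2'\in\ZZ/L
$$
has prime power order, then $f(s_1)/f(s_2)=f(s'_1)/f(s'_2)$.
\end{propo}

\begin{proof}
There is nothing to prove if $s_1=s_2$. Otherwise, set $D=\diag(\omega^{-s_1},\omega^{-s_2})$. Then $Y^0=(D,\dots,D)$ is a resonant tuple.

We first describe the transfer operators near $Y^0$. Let $\xi_1,\xi_2$ be the standard basis of $\CC^2$. The operator $T_u(Y^0)=T_v(Y^0)$ multiplies $\xi_ae_n$ by $\omega^{n-s_a}$. So it is diagonalizable, and its eigenspace for the eigenvalue $1$ has the basis $\xi_1e_{s_1},\xi_2e_{s_2}$. Let $\iota_0:\CC^2\to V_2$ be the embedding defined by this basis. Let $\pi_0:V_2\to\CC^2$ be the map taking the corresponding two coordinates in the basis $(\xi_ae_n)_{a,n}$.

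Fix a small circle around $1$ that separates $1$ from the other eigenvalues and from $0$. For $Y$ close to $Y^0$, the Riesz projector
$$
\Pi_u(Y)=\frac1{2\pi\sqrt{-1}}\oint\big(z-T_u(Y)\big)^{-1}dz
$$
has rank $2$, commutes with $T_u(Y)$, and depends holomorphically on $Y$; see \cite[Chapter II]{Kat}. We have $\Pi_u(Y^0)=\iota_0\pi_0$. Put
$$
\iota_u=\Pi_u\,\iota_0,\qquad \pi_u=(\pi_0\,\Pi_u\,\iota_0)^{-1}\pi_0\,\Pi_u,\qquad P_u=\pi_u\,T_u\,\iota_u .
$$
These are matrices over $\OO$ satisfying
$$
\pi_u\iota_u=1,\qquad \iota_u\pi_u=\Pi_u,\qquad T_u\,\iota_u=\iota_u\,P_u,\qquad P_u(Y^0)=1 .
$$
For $m\in\ZZ/L$, set $A^u_m=\pi_u\,\alpha^u_m$ and $\Gamma^u_m=\beta^u_m\,\iota_u$. Then, for $l=0,1$,
$$
\frac1{2\pi\sqrt{-1}}\oint z^l\,G^u_m(z,Y)\,dz=\Gamma^u_m\,P_u^l\,A^u_m .
$$
Making the same construction for $v$ and using Lemma~\ref{G}, we obtain
\begin{equation}\label{moments}
\Gamma^u_m\,P_u^l\,A^u_m=\Gamma^v_m\,P_v^l\,A^v_m\qquad(l=0,1).
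\end{equation}

Suppose now that $m$ is such that $s_1-m\in S$ and $s_2-m\in S$. Denote the coordinates of a vector $b_k\in\CC^2$ by $b^1_k,b^2_k$. By \eqref{alphabeta},
\begin{align*}
A^u_m(Y^0)\,b&=\Big(\sum_k\widehat u_k(s_1-m)\,b^1_k,\ \ \sum_k\widehat u_k(s_2-m)\,b^2_k\Big),\\
\big(\Gamma^v_m(Y^0)\,\xi_a\big)_k&=\omega^{s_a}\,\widehat v_k(m-s_a)\,\xi_a\qquad(a=1,2).
\end{align*}
Since $S=-S$, both $A^u_m(Y^0)$ and $\Gamma^v_m(Y^0)$ have rank $2$. By \eqref{moments} and Lemma~\ref{kalman}, there is a matrix $K_m$ over $\OO$ such that
$$
A^v_m=K_mA^u_m\qquad\text{and}\qquad P_vK_m=K_mP_u .
$$
Evaluating the first equality at $Y^0$, we find that
\begin{equation}\label{Km}
K_m(Y^0)=\diag\big(f(s_1-m),\,f(s_2-m)\big).
\end{equation}
In particular, $K_m$ is invertible over $\OO$.

The matrices $P_u$ and $P_v$ do not depend on $m$. We apply the above to $m=0$ and to $m'=s_1-s'_1=s_2-s'_2$. The matrix $K=K_{m'}^{-1}K_0$ commutes with $P_u$, and by \eqref{Km},
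$$
K(Y^0)=\diag\big(f(s_1)/f(s'_1),\ f(s_2)/f(s'_2)\big).
$$
We must show that these two diagonal entries are equal. Suppose that they are not. Then $K_{11}-K_{22}$ is invertible in $\OO$. A $2\times2$ matrix commuting with a non-scalar matrix is a linear combination of that matrix and the identity. Hence $P_u=g\cdot1+hK$, where
$$
h=\frac{(P_u)_{11}-(P_u)_{22}}{K_{11}-K_{22}}\in\OO,\qquad g=(P_u)_{11}-hK_{11}\in\OO .
$$
As $P_u(Y^0)=1$, we have $h(Y^0)=0$ and $g(Y^0)=1$.

Let $Y$ be a zero of $h$ close to $Y^0$. Then $P_u(Y)=g(Y)\cdot 1$, so that the eigenspace of $T_u(Y)$ for the eigenvalue $g(Y)\neq0$ has dimension at least $2$. By Lemma~\ref{transfer}, $u(Y)=g(Y)^L\cdot 1$. Thus $Z(u)$ contains the germ at $Y^0$ of the zero set of $h$, which has dimension at least $4r-1$. This contradicts the nondegeneracy of $u$.
\end{proof}

\section{Rigidity of positive words}\label{rigidity}

We combine Proposition~\ref{four} with the reconstruction result of Appendix~\ref{app}.

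\subsection{The main theorem}

\begin{theor}\label{main}
Let $w\in F$ be a nondegenerate positive word and let $d\geq1$. Every element of $F$ that is $\SL_3$-equivalent to $w^d$ is conjugate to $w^d$.
\end{theor}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to show that a positive word $v$ isospectral to $w^d$ is conjugate to $w^d$. By Lemma~\ref{phase}, $S(v)=S(w^d)$. Hence $v=(w')^d$ for a positive word $w'$ of the same length as $w$, see Section~\ref{fourier}.

Let $X\in\Mat_3^r$ be close to $(1,\dots,1)$. The eigenvalues of $w(X)$ and $w'(X)$ lie in a small disc around $1$, on which the map $t\mapsto t^d$ is injective. Since $w(X)^d$ and $w'(X)^d$ have the same eigenvalues with multiplicities, so do $w(X)$ and $w'(X)$. The equality of the characteristic polynomials of $w(X)$ and $w'(X)$ thus holds on an open set, and therefore for all $X$. In other words, $w$ and $w'$ are isospectral.

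By Lemma~\ref{powers}, $w$ is not a proper power. By Lemma~\ref{phase} and Proposition~\ref{four}, the pair $(w,w')$ satisfies the assumptions of Proposition~\ref{reconstruction} below. So $w'$ is a cyclic permutation of $w$.
\end{proof}

\subsection{Consequences}

Automorphisms of $F$ preserve both conjugacy and $\SL_3$-equivalence, and so they carry rigid elements to rigid elements. Lemmas~\ref{discriminant} and~\ref{multiplicities} give the following.

\begin{corol}\label{cor1}
Let $w\in F$ be a positive word satisfying one of the conditions:
\begin{itemize}
\item[(i)] the multiplicities of the edges of $w$ have greatest common divisor $1$;
\item[(ii)] the function $(\tr w(Y))^2-4\det w(Y)$ on $\GL_2^r$ has no repeated irreducible factor.
\end{itemize}
Then $\phi(w^d)$ is rigid for all $d\geq1$ and all automorphisms $\phi$ of $F$.
\end{corol}

In rank two, only one of the generators has to occur positively.

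\begin{corol}
Let $F$ be free on $x,y$, and let $w=xy^{n_1}xy^{n_2}\cdots xy^{n_l}$, where $l\geq1$ and $n_1,\dots,n_l\in\ZZ$. If $Z(w)$ contains no hypersurface, then $w$ is rigid.
\end{corol}

\begin{proof}
For large $N$, the automorphism $x\mapsto xy^N$, $y\mapsto y$ carries $w$ to a positive word $u$. The corresponding automorphism of the variety $\GL_2^2$ carries $Z(u)$ onto $Z(w)$. So $u$ is nondegenerate, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Remarks}

1. Theorem~\ref{main} holds with $\SL_n$ in place of $\SL_3$ for all $n\geq3$, because $\SL_n$-equivalent elements are $\SL_3$-equivalent. It fails for $n=2$, even among positive words. Indeed, the word $x^2y^2xy$ is nondegenerate by Example~\ref{examples}.1, and it is $\SL_2$-equivalent to its reverse, see \cite[Proposition 5.3]{KLSS}.

2. A single representation $\rho:F\to\SL_3(\CC)$ distinguishes, by the trace, each word covered by Theorem~\ref{main} from all the elements of $F$ not conjugate to it. It is enough to choose $\rho$ outside a countable union of proper algebraic subsets of $\SL_3(\CC)^r$.

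3. Nondegeneracy is used only to exclude proper powers and in the last paragraph of the proof of Proposition~\ref{four}. For degenerate words, such as the one in Example~\ref{examples}.3, that paragraph gives no relation between the phases. Our proof uses only the terms of order $\varepsilon^2$ in Lemma~\ref{G}, and we have not been able to settle the degenerate case with the higher terms.

\appendix

\section{Reconstruction of cyclic words}\label{app}

We show that the relations of Proposition~\ref{four} force the phase function to be a character. The use of Galois symmetry in such problems goes back to \cite{GM,Pe}. We combine it with congruences.

\subsection{Congruent functions}

For a prime $p$, write $\ZZ/L=C_p\oplus C'_p$, where $C_p$ consists of the elements whose order is a power of $p$, and $C_p'$ consists of the elements of order prime to $p$.

\begin{lemma}\label{congruent}
Let $p$ be a prime, and let $A,B:\ZZ/L\to\ZZ$ be functions that are congruent modulo $p$ and are not identically zero modulo $p$. Then there are $s,s'\in\ZZ/L$ such that $\widehat A(s)\neq0$, $\widehat B(s')\neq0$ and $s-s'\in C_p$.
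\end{lemma}

\begin{proof}
For $t\in C'_p$ and $x\in C_p$, set
$$
A_t(x)=\sum_{y\in C'_p}\omega^{-ty}A(x+y)\in\ZZ[\omega],
$$
and define $B_t(x)$ similarly. Fourier inversion on $C_p'$ gives
$$
|C'_p|\,A(x+y)=\sum_{t\in C'_p}\omega^{ty}A_t(x)\qquad(y\in C'_p).
$$
The number $|C'_p|$ is prime to $p$, and $p\ZZ[\omega]\cap\ZZ=p\ZZ$. Hence $A_t(x)\notin p\ZZ[\omega]$ for some $t$ and $x$. Since $B_t(x)-A_t(x)\in p\ZZ[\omega]$, both $A_t$ and $B_t$ are non-zero functions on $C_p$. For $\sigma\in C_p$, we have
$$
L\,\widehat A(t+\sigma)=\sum_{x\in C_p}\omega^{-\sigma x}A_t(x),
$$
and similarly for $B$. So neither $\widehat A$ nor $\widehat B$ vanishes identically on $t+C_p$.
\end{proof}

\subsection{The reconstruction}

\begin{propo}\label{reconstruction}
Let $u,v$ be positive words of length $L$, where $u$ is not a proper power. Suppose that $S(u)=S(v)=S$ and that $\widehat v(s)=f(s)\,\widehat u(s)$ for all $s\in S$, where $|f(s)|=1$. Suppose also that for every $\eta\in\ZZ/L$ of prime power order, the quotient $f(s+\eta)/f(s)$ takes the same value for all $s\in S$ such that $s+\eta\in S$. Then $v$ is a cyclic permutation of $u$.
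\end{propo}

\begin{proof}
Fix a prime $p$ dividing $L$. We first show that there are $y\in C'_p$ and $x_0\in pC_p$ such that
\begin{equation}\label{fibre}
y+x\in S\qquad\text{for } x=x_0\text{ and for all }x\in C_p\setminus pC_p .
\end{equation}
Let $H\subset\ZZ/L$ be the subgroup of order $p$. Since $u$ is not a proper power, one of the indicator functions $W=u_k$ is not constant on some coset of $H$. Set
$$
A(j)=\sum_{h\in H}W(j+h),\qquad B=A-pW .
$$
On that coset $0<A<p$, so $A$ is not identically zero modulo $p$. Also, $\widehat A(s)=p\widehat W(s)$ if $p$ divides $s$, and $\widehat A(s)=0$ otherwise. Thus $\widehat A$ is supported on the elements of $S$ divisible by $p$, and $\widehat B$ is supported on the remaining elements of $S$. By Lemma~\ref{congruent}, $S$ contains elements $y+x_0$ and $y+x_1$ with $y\in C'_p$, $x_0\in pC_p$ and $x_1\in C_p\setminus pC_p$. All the elements $y+x$ with $x\in C_p\setminus pC_p$ have the same order as $y+x_1$, and so they belong to $S$. This proves \eqref{fibre}.

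Any three elements of $C_p$ can be moved into $S$ by a common translation. Indeed, if they are all congruent modulo $pC_p$, then we add $y+x$ for a suitable $x\in C_p$, so that their $C_p$-components leave $pC_p$. Otherwise one of them is congruent to neither of the other two, and we use the translation carrying it to $y+x_0$. In both cases the images lie in $S$ by \eqref{fibre}.

In particular, each $\eta\in C_p$ is a difference of two elements of $S$, and our assumption allows us to define $\chi_p(\eta)=f(s+\eta)/f(s)$. Given $\eta,\eta'\in C_p$, choose $s$ such that $s$, $s+\eta$ and $s+\eta+\eta'$ belong to $S$. Then
$$
\chi_p(\eta+\eta')=\frac{f(s+\eta+\eta')}{f(s+\eta)}\cdot\frac{f(s+\eta)}{f(s)}=\chi_p(\eta')\,\chi_p(\eta).
$$
So $\chi_p$ is a character of $C_p$. The characters $\chi_p$, for all primes $p$ dividing $L$, are the restrictions of a single character $s\mapsto\omega^{hs}$ of $\ZZ/L$. Replacing $i_v(j)$ by $i_v(j-h)$ permutes $v$ cyclically and divides $f$ by this character. We may therefore assume that
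\begin{equation}\label{constant}
f(s)=f(s')\qquad\text{whenever } s,s'\in S\text{ and }s-s'\in C_p\text{ for some prime }p .
\end{equation}
We claim that now $v=u$.

One passes from $s\in S$ to $-s$ by changing the signs of the primary components of $s$ one at a time. The intermediate elements have the same order as $s$, and so they lie in $S$. Hence $f(-s)=f(s)$ by \eqref{constant}. On the other hand, $f(-s)=\overline{f(s)}=f(s)^{-1}$. Thus $f$ takes only the values $\pm1$.

Suppose that $u_k\neq v_k$ for some $k$. The functions $A=u_k+v_k$ and $B=u_k-v_k$ are congruent modulo $2$. The function $B$ takes values in $\{0,1,-1\}$ and is non-zero, so it is not identically zero modulo $2$. Since $\widehat v_k=f\,\widehat u_k$ on $S$, the function $\widehat A$ is supported on $f^{-1}(1)$ and the function $\widehat B$ is supported on $f^{-1}(-1)$. By Lemma~\ref{congruent}, there are $s,s'\in S$ with $f(s)=1$, $f(s')=-1$ and $s-s'\in C_2$. This contradicts \eqref{constant} and completes the proof.
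\end{proof}

\end{document}
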